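\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\An}{\mathcal{A}^{-0}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cl}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{An optimal existence criterion for quasi-stationary distributions of structured birth and death processes with mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

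\begin{document}
\maketitle

\begin{abstract}
We consider the measure-valued birth and death process with mutations and interactions studied by Collet, Mart\'{\i}nez, M\'el\'eard and San Mart\'{\i}n. They proved that a quasi-stationary distribution exists when the smallest individual death rate exceeds the largest individual birth rate. We determine exactly which bounds on the total birth and death rates guarantee existence. Suppose these rates lie between those of two birth and death chains, the upper one being almost surely absorbed. Then existence holds for all such processes if and only if the upper chain has a positive decay parameter and the lower chain either does not come down from infinity, or has a decay parameter at most the bottom of the essential spectrum of the upper chain. No irreducibility of the mutations is assumed. For bounded individual birth rates, it is enough that in a population of size $k$ the mean individual death rate exceed the mean birth rate by a quantity much larger than $k^{-1/2}$, and this order is optimal. An exponential moment of the extinction time suffices when individual death rates are $O(\log k)$, but not when they are $O(\log^p k)$ with $p>1$.
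\end{abstract}

\bigskip
\textit{MSC 2020 subject.} Primary 92D25; secondary 60J76, 60J80, 60K35.

\section{Introduction and main results}

\subsection{Introduction}

We work with the individual-based model of \cite{CMMS}. Each individual carries a trait in a compact metric space $\TT$. A population is a finite point measure $\eta=\sum_y\eta_y\delta_y$ on $\TT$, of size $\|\eta\|=\sum_y\eta_y$. The set $\A$ of populations is given the weak topology, and we put $\An=\A\setminus\{0\}$. The levels $\A_k=\{\eta:\|\eta\|=k\}$ are compact and open.

Mutations are described by a non-atomic probability measure $\sigma$ on $\TT$ and a jointly continuous function $g_y(z)\ge0$ with $\int g_y\,d\sigma=1$ for all $y$. The data $(\TT,\sigma,g)$ are arbitrary and stay fixed in the whole paper. By a \emph{model} we mean three continuous, strictly positive functions $b_y(\eta)$, $m_y(\eta)$, $\lambda_y(\eta)$ on $\TT\times\An$. They are the rates of clonal birth, of birth with mutation and of death for an individual of trait $y$ in the population $\eta$. The population process $Y$ is the minimal jump process, absorbed at $0$, with generator
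\begin{align*}
Lf(\eta)=\sum_y\eta_y\Big[&\,b_y(\eta)\big(f(\eta+\delta_y)-f(\eta)\big)+\lambda_y(\eta)\big(f(\eta-\delta_y)-f(\eta)\big)\\
&+m_y(\eta)\int\big(f(\eta+\delta_z)-f(\eta)\big)g_y(z)\,d\sigma(z)\Big].
\end{align*}
The total birth and death rates are
\[
B(\eta)=\sum_y\eta_y\big(b_y(\eta)+m_y(\eta)\big),\qquad D(\eta)=\sum_y\eta_y\lambda_y(\eta).
\]
Let $T_0$ be the hitting time of $0$. We only consider models for which
\begin{equation}\label{ext}
\forall\,\eta\in\A:\qquad\PP_\eta(T_0<\infty)=1 .
\end{equation}
In particular $Y$ does not explode. We write $P_tf(\eta)=\EE_\eta(f(Y_t),\,T_0>t)$.

\begin{definition}
A quasi-stationary distribution (q.s.d.) is a probability measure $\nu$ on $\An$ such that $\PP_\nu(Y_t\in\cdot\,|\,T_0>t)=\nu$ for all $t\ge0$. Equivalently, there is $\theta\in(0,\infty)$, the decay rate of $\nu$, such that $\nu P_t=e^{-\theta t}\nu$ for all $t\ge0$. We denote by $\Theta$ the set of decay rates of the q.s.d.\ of the model.
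\end{definition}

Put
\[
\theta(\eta)=\sup\{\theta\ge0:\EE_\eta(e^{\theta T_0})<\infty\},\qquad\theta^*=\sup_{\eta\in\An}\theta(\eta).
\]
The process has to visit $\A_1$ before dying out, so $\theta^*\le\max_{\A_1}(B+D)<\infty$. Under a q.s.d.\ of decay rate $\theta$ the time $T_0$ is exponential with parameter $\theta$, and therefore $\Theta\subseteq(0,\theta^*]$. We say that the model is \emph{exponentially absorbed} when $\theta^*>0$.

The main result of Collet, Mart\'{\i}nez, M\'el\'eard and San Mart\'{\i}n \cite[Theorem 1.2]{CMMS} is that a q.s.d.\ exists if
\begin{equation}\label{old}
B^*:=\sup_{\eta}\max_{y:\,\eta_y>0}\big(b_y(\eta)+m_y(\eta)\big)\;<\;\lambda_*:=\inf_{\eta}\min_{y:\,\eta_y>0}\lambda_y(\eta),
\end{equation}
where $\eta$ runs over $\An$. They also point out that exponential absorption is necessary. Our aim is to find the exact threshold between these two conditions.

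Without traits, the necessary condition is sufficient. This is due to van Doorn \cite{vD} for birth and death chains, and to Yamato \cite{Yam} for downward skip-free chains on the integers. Ferrari, Kesten, Mart\'{\i}nez and Picco \cite{FKMP} proved the same equivalence for irreducible countable chains whose absorption time tends to infinity with the starting point. Ben-Ari and Jiang \cite{BJ} describe the q.s.d.\ of irreducible countable chains through normalized Green measures. They also note that a transient chain killed at a constant rate has exponential moments and no q.s.d. In that example killing occurs at every state, whereas $Y$ can only be killed from the compact set $\A_1$.

On general state spaces, the criteria of \cite{CV1,CV2,Vel,Vil} give existence together with convergence. They combine a fast return to a bounded region with a minorization or a local domination of the kernel. Existence for Feller processes killed on leaving a relatively compact domain is proved in \cite{BCOV}, and for models with the branching property one can see \cite{CMS,LRSS}. Here we assume no minorization, irreducibility or branching property. The semigroup $(P_t)$ is not strong Feller, since the law of $Y_t$ keeps an atom at the starting point.

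\subsection{The main results}

A \emph{chain} is a sequence $Z=(\beta_k,d_k)_{k\ge1}$ of strictly positive birth and death rates, the state $0$ being absorbing. Let $\pi_1=1$ and $\pi_{k+1}=\pi_k\beta_k/d_{k+1}$. The chain is \emph{absorbed} if it reaches $0$ almost surely, that is if $\sum_k1/(\pi_kd_k)=\infty$. Put
\[
S(Z)=\sum_{k\ge1}\frac1{\pi_kd_k}\sum_{j\ge k}\pi_j .
\]
An absorbed chain comes down from infinity exactly when $S(Z)<\infty$. For finitely supported $v=(v_k)_{k\ge1}$ define
\begin{align*}
\En_Z(v)&=d_1v_1^2+\sum_{k\ge1}\big(\sqrt{\beta_k}\,v_k-\sqrt{d_{k+1}}\,v_{k+1}\big)^2\\
&=\sum_{k\ge1}(\beta_k+d_k)v_k^2-2\sum_{k\ge1}\sqrt{\beta_kd_{k+1}}\,v_kv_{k+1},
\end{align*}
and set
\[
\gamma_K(Z)=\inf\Big\{\En_Z(v):\sum_kv_k^2=1,\ v_k=0\text{ for }k<K\Big\},\qquad
\gamma_\infty(Z)=\sup_{K}\gamma_K(Z).
\]
Thus $\gamma_1(Z)$ is the decay parameter of the chain and $\gamma_\infty(Z)\in[0,\infty]$ is the bottom of its essential spectrum. Explicit estimates of such quantities can be found in \cite{Chen}.

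Let $Z^-$ and $Z^+$ be two chains with $\beta^-_k\le\beta^+_k$ and $d^+_k\le d^-_k$ for all $k$. We denote by $\cl(Z^-,Z^+)$ the class of the models such that
\[
\forall\,k\ge1,\ \forall\,\eta\in\A_k:\qquad\beta_k^-\le B(\eta)\le\beta_k^+,\qquad d_k^+\le D(\eta)\le d_k^- .
\]
All these models satisfy \eqref{ext} if and only if $Z^+$ is absorbed (see Subsection \ref{sub:comp}).

\begin{theorem}\label{main}
Assume that $Z^+$ is absorbed. Every model in $\cl(Z^-,Z^+)$ has a q.s.d.\ if and only if $\gamma_1(Z^+)>0$ and
\begin{equation}\label{H}
S(Z^-)=\infty\qquad\text{or}\qquad\gamma_1(Z^-)\le\gamma_\infty(Z^+).
\end{equation}
More precisely, whatever the value of $\gamma_1(Z^+)$:
\begin{itemize}
\item[(i)] If \eqref{H} holds, then in every model of the class each strictly positive $\theta(\eta)$ belongs to $\Theta$. So a model of the class has a q.s.d.\ if and only if it is exponentially absorbed.
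\item[(ii)] If \eqref{H} fails, the class contains a model which has no q.s.d., although $\inf_\eta\theta(\eta)>0$. In this model $b_y(\eta)$, $m_y(\eta)$ and $\lambda_y(\eta)$ do not depend on $y$.
\end{itemize}
\end{theorem}

When $Z^-=Z^+$, condition \eqref{H} always holds and we find van Doorn's criterion. Hypothesis \eqref{old} only bounds births from above and deaths from below. The first part of the next result is the optimal statement of that form.

\begin{corollary}\label{oneside}
\leavevmode
\begin{itemize}
\item[(i)] Let $Z^+$ be an absorbed chain. Every model satisfying $B\le\beta^+_k$ and $D\ge d^+_k$ on each $\A_k$ has a q.s.d.\ if and only if $\gamma_\infty(Z^+)=\infty$.
\item[(ii)] Let $(D_k)$ be a strictly positive sequence. Every exponentially absorbed model satisfying $D\le D_k$ on each $\A_k$ has a q.s.d.\ if and only if $\sum_k1/D_k=\infty$.
\end{itemize}
\end{corollary}

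For bounded individual birth rates the thresholds can be made explicit. Put
\[
\Gamma=\liminf_{\|\eta\|\to\infty}\frac{D(\eta)-B(\eta)}{\sqrt{\|\eta\|}} .
\]

\begin{theorem}\label{explicit}
\leavevmode
\begin{itemize}
\item[(i)] If $B^*<\infty$ and $\Gamma=\infty$, there is a q.s.d.\ $\nu$ with $\int e^{\sqrt{\|\eta\|}}d\nu(\eta)<\infty$.
\item[(ii)] If $B^*<\infty$, $\Gamma>0$ and $\max_{\A_k}D=O(k\log k)$, then $\theta^*>0$ and $\Theta=(0,\theta^*]$.
\item[(iii)] For all $a>0$ and $p>1$ there are a constant $M$ and a model without q.s.d.\ such that
\[
b_y(\eta)+m_y(\eta)=1,\qquad1+\frac a{\sqrt{\|\eta\|}}\le\lambda_y(\eta)\le M\log^p(1+\|\eta\|).
\]
\end{itemize}
\end{theorem}

Under \eqref{old}, the difference $D-B$ grows at least linearly, so (i) contains \cite[Theorem 1.2]{CMMS}. The formula given there for the decay rate follows by applying $\nu P_1=e^{-\theta}\nu$ to the integrable function $\|\eta\|$. Part (iii) shows that the orders $\sqrt k$ in (i) and $k\log k$ in (ii) cannot be improved to a fixed multiple of $\sqrt k$ and to $k\log^pk$.

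The existence statements rest on a criterion for a single model. Let
\[
\psi(\eta)=\EE_\eta(e^{-T_0}).
\]
Functions on $\An$ are extended by the value $0$ at $\eta=0$. We call them \emph{locally bounded} when they are measurable and bounded on each level.

\begin{theorem}\label{single}
\leavevmode
\begin{itemize}
\item[(i)] Let $V\ge0$ be locally bounded, with $LV\le-\gamma V+C$ for some constants $\gamma>0$, $C\ge0$. Assume that $V(\eta_n)\to\infty$ whenever $\|\eta_n\|\to\infty$ and $\inf_n\psi(\eta_n)>0$. Then each $\theta(\eta)\in(0,\gamma)$ is the decay rate of a q.s.d.\ $\nu$. If $V$ is continuous, $\nu$ can be chosen with $\nu(V)<\infty$.
\item[(ii)] If $\psi(\eta)\to0$ as $\|\eta\|\to\infty$, then $\Theta=(0,\theta^*]$.
\end{itemize}
\end{theorem}

For $V\to\infty$, part (i) is a Lyapunov criterion of the same kind as \cite[Theorem 4.2]{CMMS}. The difference is that $V$ only has to grow along populations which can die out quickly. The choice $V=0$ gives the counterpart of the theorem of \cite{FKMP}.

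Theorem \ref{main} is a statement on classes of models. When \eqref{H} fails, some models of the class have a q.s.d.\ and others do not, and we do not classify them one by one. Uniqueness is not studied here.

Section \ref{sec:prel} contains the preliminaries. Theorems \ref{single} and \ref{main}(i) are shown in Section \ref{sec:exist}, starting from an abstract result on Feller semigroups. The models without q.s.d.\ are built in Section \ref{sec:none}, where the proof of Theorem \ref{main} is completed. Corollary \ref{oneside} and Theorem \ref{explicit} are proved in Section \ref{sec:rates}.

\section{Martingale, Feller and comparison properties}\label{sec:prel}

\subsection{Drift inequalities and the Feller property}

\begin{lemma}\label{drift}
Let $f$ be locally bounded and $\gamma\in\mathbb{R}$.
\begin{itemize}
\item[(i)] If $f\ge0$ and $Lf\le-\gamma f+R$ with $R\ge0$ measurable, then
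\begin{equation}\label{duh}
P_tf\le e^{-\gamma t}f+\int_0^te^{-\gamma(t-s)}P_sR\,ds .
\end{equation}
Moreover, let $w>0$ be continuous on $[0,\infty)$, with $w(0)=1$ and $w(s+r)\le e^{\alpha r}w(s)$ for some $\alpha<\gamma$ and all $r,s\ge0$. Then for $0\le t\le\infty$,
\begin{equation}\label{weighted}
(\gamma-\alpha)\int_0^tw(s)P_sf\,ds\le f+\int_0^tw(s)P_sR\,ds .
\end{equation}
\item[(ii)] If $f$ is bounded and $Lf$ is bounded from below, then
\[
e^{\gamma t}P_tf=f+\int_0^te^{\gamma s}P_s(Lf+\gamma f)\,ds .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau_N$ be the first time the size is at least $N$. The jump rates are bounded before $\tau_N$, so Dynkin's formula gives
\[
\EE_\eta\big(e^{\gamma(t\wedge\tau_N)}f(Y_{t\wedge\tau_N})\big)=f(\eta)+\EE_\eta\int_0^{t\wedge\tau_N}e^{\gamma s}(Lf+\gamma f)(Y_s)\,ds .
\]
By \eqref{ext}, $\tau_N\to\infty$ almost surely. Fatou's lemma gives \eqref{duh}, while dominated and monotone convergence give (ii). To get \eqref{weighted}, integrate \eqref{duh} against $w$ and use $\int_r^\infty w(s)e^{-\gamma(s-r)}ds\le w(r)/(\gamma-\alpha)$.
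\end{proof}

\begin{lemma}\label{expabs}
Let $V\ge0$ be locally bounded and $\gamma>0$. Assume that $V\ge1$ and $LV\le-\gamma V$ on $\{\|\eta\|>K\}$ for some integer $K\ge1$. Then $\theta(\eta)>0$ for all $\eta\in\An$.
\end{lemma}

\begin{proof}
Let $A=1+\sup_{\|\eta\|\le K}(LV+\gamma V)^+$. Put $u_k=0$ for $k>K$, and define by downward induction
\[
u_k=\frac{A+u_{k+1}\max_{\A_k}B}{\min_{\A_k}D},\qquad1\le k\le K .
\]
The bounded function $U(\eta)=u_1+\dots+u_{\|\eta\|}$ satisfies $LU\le-A\one_{\{\|\eta\|\le K\}}$. Hence $f=V+U$ satisfies $Lf\le-\gamma V-\one_{\{\|\eta\|\le K\}}\le-\gamma'f$ on $\An$ for some $\gamma'>0$. Since $f\ge u_1>0$, \eqref{duh} gives $u_1P_t1\le e^{-\gamma't}f$.
\end{proof}

The next property is proved in \cite[Proposition 2.6]{CMMS} when $B^*<\infty$. The same decomposition works in general.

\begin{lemma}\label{feller}
Each $P_t$ maps $C_b(\An)$ into itself.
\end{lemma}

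\begin{proof}
Let $Q=B+D$ and $Jf=Lf+Qf$. Since $\A_k$ is the quotient of $\TT^k$ by permutations, $Q$ is continuous and $J$ preserves continuity. For $f\in C_b(\A)$, let $p^n_tf(\eta)$ be the expectation of $f(Y_t)$ on the event that there are exactly $n$ jumps in $[0,t]$. Then
\[
p^0_tf=e^{-tQ}f,\qquad p^{n+1}_tf=\int_0^te^{-sQ}J\,p^n_{t-s}f\,ds,
\]
so each $p^n_tf$ is continuous. As there is no explosion, $\EE_\eta f(Y_t)=\sum_np^n_tf(\eta)$, which is lower semicontinuous when $f\ge0$. Applying this to $\|f\|_\infty\pm f$ shows that $\EE_\eta f(Y_t)$ is continuous for all $f\in C_b(\A)$. The lemma follows because $0$ is isolated in $\A$.
\end{proof}

\subsection{Birth and death chains}

The generator of a chain $Z$ is $\LL f_k=\beta_k(f_{k+1}-f_k)+d_k(f_{k-1}-f_k)$, $k\ge1$. Let $q(\theta)$ be the solution of
\[
\LL q=-\theta q,\qquad q_0=0,\quad q_1=1 .
\]
The following facts belong to the classical theory \cite{KM,vD}. We prove them in the form we need.

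\begin{lemma}\label{bd}
Let $Z$ be an absorbed chain and $\theta\ge0$.
\begin{itemize}
\item[(i)] We have $q_k(\theta)>0$ for all $k\ge1$ if and only if $\theta\le\gamma_1$. In that case $q(\theta)$ is strictly increasing.
\item[(ii)] If $\theta<\gamma_1$, then $q_k(\theta)\to\infty$ and
\begin{equation}\label{wr}
q_{k+1}(\theta)-q_k(\theta)\ge\frac{\gamma_1-\theta}{\pi_k\beta_k\,q_k(\gamma_1)} .
\end{equation}
\item[(iii)] If $S(Z)<\infty$, then $\gamma_1\ge1/S(Z)$, the sequence $q(\gamma_1)$ is bounded, and $\gamma_1\sum_k\pi_kq_k(\gamma_1)=d_1$.
\item[(iv)] If $0<\gamma<\gamma_\infty$, there is a nondecreasing sequence $V$ with $V_0=0$ and $V_k\to\infty$, such that $\LL V_k=-\gamma V_k$ for all large $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $J_k$ be the tridiagonal matrix of $\En_Z$ restricted to the first $k$ coordinates. Comparing recurrences gives $\beta_1\cdots\beta_k\,q_{k+1}(\theta)=\det(J_k-\theta)$. The least eigenvalue of $J_k$ decreases strictly to $\gamma_1$, so the equivalence follows from Sylvester's criterion. Next,
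\[
\pi_k\beta_k(q_{k+1}-q_k)=d_1-\theta\sum_{j\le k}\pi_jq_j .
\]
If $q>0$ and this quantity were nonpositive for some $k$, it would stay below a negative constant from $k+1$ on. Since $\sum1/(\pi_k\beta_k)=\infty$, $q$ would become negative.

(ii) Write $p=q(\gamma_1)$ and $q=q(\theta)$. Summing $\pi_j(p_j\LL q_j-q_j\LL p_j)$ over $j\le k$ gives
\[
\pi_k\beta_k(p_kq_{k+1}-p_{k+1}q_k)=(\gamma_1-\theta)\sum_{j\le k}\pi_jp_jq_j\ge\gamma_1-\theta .
\]
As $p$ increases, \eqref{wr} follows. Moreover $q/p$ increases, so $p\le q$. Then \eqref{wr} gives $q_{k+1}^2-q_k^2\ge(\gamma_1-\theta)/(\pi_k\beta_k)$, whence $q_k\to\infty$.

(iii) The positive operator
\[
\G f_k=\sum_{i\le k}\frac1{\pi_id_i}\sum_{j\ge i}\pi_jf_j
\]
on $\ell^\infty$ has norm $S(Z)$ and satisfies $\LL\G f=-f$. It is compact, being the norm limit of the operators obtained by keeping only $i\le N$. Its spectral radius is positive, because $\G\one_{\{1\}}\ge\one_{\{1\}}/d_1$. By the Krein--Rutman theorem \cite{KR}, a compact positive operator on $\ell^\infty$ with positive spectral radius has a nonnegative eigenvector for that radius. So $h=\theta\G h$ for some bounded $h\ge0$, $h\ne0$, and some $\theta\ge1/S(Z)$. Then $h$ is strictly positive, $h=h_1q(\theta)$ and $d_1h_1=\theta\sum\pi_jh_j$. By (i), $\theta\le\gamma_1$, and (ii) excludes $\theta<\gamma_1$.

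(iv) Take $K$ with $\gamma<\gamma_K$. The shifted chain $(\beta_{K-1+j},d_{K-1+j})_{j\ge1}$ is absorbed and its decay parameter is $\gamma_K$. Let $\tilde q$ be its solution for the value $\gamma$. Put $V_k=\tilde q_{k-K+1}$ for $k\ge K$ and $V_k=0$ otherwise, and apply (i) and (ii).
\end{proof}

\subsection{Comparison}\label{sub:comp}

We identify a sequence $f=(f_k)_{k\ge0}$ with the function $\eta\mapsto f_{\|\eta\|}$. On $\A_k$ we have $Lf=B\,(f_{k+1}-f_k)-D\,(f_k-f_{k-1})$. Hence, for a model in $\cl(Z^-,Z^+)$,
\begin{equation}\label{comp}
\LL^-f\le Lf\le\LL^+f\qquad\text{if $f$ is nondecreasing.}
\end{equation}
Each inequality only uses the corresponding pair of bounds on $B$ and $D$.

Assume $Z^+$ is absorbed and take $f=q^+(0)$, which tends to infinity. Then $Lf\le0$, so by Dynkin's formula the probability of ever reaching size $N$ is at most $f(\eta)/f_N$. On $\{\|\eta\|\le N\}$ the probability of extinction within one unit of time is bounded away from $0$. Thus \eqref{ext} holds. Conversely, the class contains a model whose size is the chain $Z^+$, so \eqref{ext} for the whole class forces $Z^+$ to be absorbed. Note also that $1/(\pi_kd_k)=d_1^{-1}\prod_{j<k}d_j/\beta_j$. So if $Z^+$ is absorbed, every chain with rates between those of $Z^-$ and $Z^+$ is absorbed.

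\begin{lemma}\label{remote}
Let $Z$ be a chain with $S(Z)=\infty$. If $B\ge\beta_k$ and $D\le d_k$ on each $\A_k$, then $\psi(\eta)\to0$ as $\|\eta\|\to\infty$.
\end{lemma}

\begin{proof}
Let $f_k$ be the expectation of $e^{-T_0}$ for the chain started at $k$. This sequence decreases from $f_0=1$ to a limit $f_\infty$, and $\LL f=f$. This equation reads
\[
\pi_kd_k(f_{k-1}-f_k)=\pi_kf_k+\pi_{k+1}d_{k+1}(f_k-f_{k+1}).
\]
So $\pi_kd_k(f_{k-1}-f_k)\ge f_\infty\sum_{j\ge k}\pi_j$. Dividing by $\pi_kd_k$ and summing gives $1\ge f_\infty S(Z)$, hence $f_\infty=0$.

By \eqref{comp}, $u=1-f$ satisfies $Lu-u\ge-1$. Lemma \ref{drift}(ii) with $\gamma=-1$ and $t\to\infty$ gives $u\le\int_0^\infty e^{-s}P_s1\,ds=1-\psi$. Thus $\psi\le f$.
\end{proof}

\section{Proof of the existence of q.s.d.}\label{sec:exist}

\subsection{An abstract result}

In this subsection $(P_t)$ is the semigroup of a measurable Markov process on a Polish space $\X$, killed at a time $T_0$ with $0<T_0<\infty$ almost surely. We assume that $P_t$ maps $C_b(\X)$ into itself, and we define $\psi(x)$ and $\theta(x)$ as before.

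A measurable function $V:\X\to[0,\infty)$ is called \emph{admissible} if the set $\{V\le u\}\cap\{\psi\ge\eps\}$ is relatively compact for all $u,\eps>0$. For $\theta>0$, a sequence of probability measures $(\nu_n)$ is called \emph{almost $\theta$-invariant} if
\[
\forall\,t\ge0:\qquad\|e^{\theta t}\nu_nP_t-\nu_n\|_{TV}\to0 .
\]

\begin{proposition}\label{tight}
Let $(\nu_n)$ be almost $\theta$-invariant. Every weak limit point of $(\nu_n)$ is a q.s.d.\ with decay rate $\theta$. If $\sup_n\nu_n(V)<\infty$ for some admissible $V$, then $(\nu_n)$ is tight.
\end{proposition}

\begin{proof}
The first claim follows by testing against $f\in C_b(\X)$, since $P_tf\in C_b(\X)$. For the second, let $\eps<1/2$ and $t=-\log(2\eps)$. On $\{\psi<\eps\}$ we have $\PP_x(T_0\le t)\le e^t\psi(x)\le1/2$. Hence
\[
\limsup_n\nu_n(\psi<\eps)\le2\lim_n\nu_n(P_t1)=2(2\eps)^\theta .
\]
The closure $\mathcal K$ of $\{V\le u\}\cap\{\psi\ge\eps\}$ is compact, and
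\[
\limsup_n\nu_n(\mathcal K^c)\le2(2\eps)^\theta+u^{-1}\sup_n\nu_n(V).
\]
The right side can be made arbitrarily small, and each single $\nu_n$ is tight.
\end{proof}

Almost invariant sequences will be obtained from normalized Green measures, as in \cite{BJ} for countable chains. The Green measure may be finite at the critical exponent. To make its mass diverge we perturb the exponential weight, an idea that goes back to Patterson \cite{Pat}.

\begin{lemma}\label{green}
Let $\theta>0$, $x_n\in\X$ and $0\le\eps_n\to0$. Let $w_n>0$ be continuous functions with $w_n(0)=1$ and
\[
e^{(\theta-\eps_n)r}\le w_n(s+r)/w_n(s)\le e^{(\theta+\eps_n)r},\qquad r,s\ge0 .
\]
Assume that $N_n=\int_0^\infty w_n(s)P_s1(x_n)\,ds$ is finite and tends to infinity. Then
\[
\nu_n=\frac1{N_n}\int_0^\infty w_n(s)P_s(x_n,\cdot)\,ds
\]
is almost $\theta$-invariant. If $\theta=\theta(x)\in(0,\infty)$, such weights exist with $x_n=x$.
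\end{lemma}

\begin{proof}
We have $e^{\theta t}\nu_nP_t=N_n^{-1}\int_t^\infty e^{\theta t}w_n(s-t)P_s(x_n,\cdot)\,ds$, and the ratio $e^{\theta t}w_n(s-t)/w_n(s)$ lies in $[e^{-\eps_nt},e^{\eps_nt}]$. Therefore
\[
\|e^{\theta t}\nu_nP_t-\nu_n\|_{TV}\le e^{\eps_nt}-1+te^{(\theta+\eps_n)t}/N_n\to0 .
\]
For the last claim, the integral $\int_0^\infty e^{\alpha s}P_s1(x)\,ds$ is finite for $\alpha<\theta$ and infinite for $\alpha>\theta$. Let $\eps_n=1/n$, choose $t_n$ with $\int_0^{t_n}e^{(\theta+\eps_n)s}P_s1(x)\,ds\ge n$, and put
\[
w_n(s)=\exp\big(\theta s+\eps_n(t_n-|s-t_n|)\big).
\]
Then $n\le N_n<\infty$.
\end{proof}

\begin{theorem}\label{abstract}
Let $V$ be admissible, and assume that for some $\gamma>0$, $C\ge0$ and all $t\ge0$,
\[
P_tV\le e^{-\gamma t}V+C\int_0^te^{-\gamma(t-s)}P_s1\,ds .
\]
If $0<\theta(x)<\gamma$, there is a q.s.d.\ $\nu$ with decay rate $\theta(x)$. If $V$ is continuous, we can take $\nu(V)\le C/(\gamma-\theta(x))$.
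\end{theorem}

\begin{proof}
Let $\theta=\theta(x)$ and take $\nu_n$ from Lemma \ref{green}, with $x_n=x$ and $n$ so large that $\theta+\eps_n<\gamma$. The integration which led from \eqref{duh} to \eqref{weighted} gives
\[
(\gamma-\theta-\eps_n)\,\nu_n(V)\le V(x)/N_n+C .
\]
We conclude by Proposition \ref{tight} and the lower semicontinuity of $\nu\mapsto\nu(V)$.
\end{proof}

\subsection{Proof of Theorem \ref{single}}

We take $\X=\An$, which is allowed by Lemma \ref{feller}. A subset of $\An$ is relatively compact when the size is bounded on it. So the function $V$ in (i) is admissible, and (i) follows from \eqref{duh} and Theorem \ref{abstract}.

In (ii) the function $V=0$ is admissible. By Proposition \ref{tight}, it suffices to find an almost $\theta$-invariant sequence for each $\theta\in(0,\theta^*]$.

Let first $\theta<\theta^*$. Choose $\eta$ with $\theta(\eta)>\theta$ and a trait $y$ present in $\eta$, and put $\eta_n=\eta+n\delta_y$. The process goes from $\eta$ to $\eta_n$ with positive probability, so $\EE_{\eta_n}(e^{\theta T_0})<\infty$. Take $x_n=\eta_n$ and $w_n(s)=e^{\theta s}$ in Lemma \ref{green}. Then $N_n$ is finite, and by Jensen's inequality
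\[
N_n\ge\EE_{\eta_n}(T_0)\ge-\log\psi(\eta_n)\to\infty .
\]
Hence $\theta\in\Theta$. Finally, if $\theta^*>0$, a sequence of q.s.d.\ whose decay rates increase to $\theta^*$ is almost $\theta^*$-invariant. \qed

\subsection{Proof of Theorem \ref{main}(i)}

We first record a consequence of almost $\theta$-invariance. Let $f$ and $Lf$ be bounded, and $F=Lf+\theta f$. By Lemma \ref{drift}(ii) and dominated convergence,
\[
e^\theta\nu_n(P_1f)-\nu_n(f)=\int_0^1e^{\theta s}\nu_n(P_sF)\,ds=\nu_n(F)+o(1).
\]
The left side tends to $0$, so
\begin{equation}\label{gen}
\nu_n(Lf+\theta f)\to0 .
\end{equation}
In particular $\nu(Lf)=-\theta\nu(f)$ for a q.s.d.\ $\nu$ with decay rate $\theta$.

Now consider a model in $\cl(Z^-,Z^+)$ and $\eta$ with $\theta:=\theta(\eta)>0$. If $S(Z^-)=\infty$, then $\theta\in\Theta$ by Lemma \ref{remote} and Theorem \ref{single}(ii). So we assume that $S(Z^-)<\infty$ and $\gamma^-:=\gamma_1(Z^-)\le\gamma_\infty(Z^+)$.

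By Lemma \ref{bd}, the sequence $h=q^-(\gamma^-)$ is bounded and strictly increasing. On $\A_k$ we have
\[
\Delta:=Lh+\gamma^-h=(B-\beta^-_k)(h_{k+1}-h_k)+(d^-_k-D)(h_k-h_{k-1})\ge0 .
\]
Lemma \ref{drift}(ii) gives
\begin{equation}\label{delta}
e^{\gamma^-t}P_th=h+\int_0^te^{\gamma^-s}P_s\Delta\,ds .
\end{equation}
Thus $\|h\|_\infty P_t1\ge e^{-\gamma^-t}$, and $\theta\le\gamma^-$. We distinguish two cases.

\medskip
\noindent\emph{The case $\theta<\gamma^-$.} Choose $\gamma$ with $\theta<\gamma<\gamma_\infty(Z^+)$, and let $V$ be given by Lemma \ref{bd}(iv) for $Z^+$. By \eqref{comp}, $LV\le-\gamma V+C$ for some $C$. Theorem \ref{single}(i) gives $\theta\in\Theta$.

\medskip
\noindent\emph{The case $\theta=\gamma^-$.} Now $\theta$ may equal $\gamma_\infty(Z^+)$, and the previous Lyapunov function is not available. Let $(\nu_n)$ be the almost $\theta$-invariant sequence of Lemma \ref{green}. Passing to a subsequence, we assume that $\nu_n(\A_k)\to\rho_k$ for every $k$. We will show that $\sum\rho_k=1$. Then $(\nu_n)$ is tight, and $\theta\in\Theta$ by Proposition \ref{tight}.

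On $\A_k$ and for $s\le1$ we have $P_s\Delta\ge e^{-Q_k}\Delta$, where $Q_k=\max_{\A_k}(B+D)$. So \eqref{delta} yields
\[
e^{-Q_k}\nu_n(\Delta\one_{\A_k})\le e^{\theta}\nu_n(P_1h)-\nu_n(h)\to0 .
\]
Since $h$ is strictly increasing, the expression of $\Delta$ shows that
\[
\nu_n(B\one_{\A_k})\to\beta^-_k\rho_k,\qquad\nu_n(D\one_{\A_k})\to d^-_k\rho_k .
\]
Apply \eqref{gen} to $f=\one_{\An}$, for which $Lf=-D\one_{\A_1}$, and to $f=\one_{\A_k}$. We get $d_1^-\rho_1=\theta$ and
\begin{equation}\label{adj}
\beta^-_{k-1}\rho_{k-1}+d^-_{k+1}\rho_{k+1}=(\beta^-_k+d^-_k-\theta)\rho_k,\qquad k\ge1,
\end{equation}
the first term being absent for $k=1$. This says that $\rho_k/\pi^-_k$ solves the recurrence defining $q^-(\theta)$. Hence $\rho_k=\theta\pi^-_kh_k/d^-_1$, and $\sum\rho_k=1$ by Lemma \ref{bd}(iii). \qed

\section{Models without q.s.d.}\label{sec:none}

In this section $Z^+$ is absorbed and, except in the last subsection, \eqref{H} fails. Thus
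\[
S(Z^-)<\infty,\qquad\gamma_\infty(Z^+)<\gamma^-:=\gamma_1(Z^-).
\]
We keep the notation $h=q^-(\gamma^-)$, a bounded sequence with $h_k\ge1$ for $k\ge1$. Fix $c\in(\gamma_\infty(Z^+),\gamma^-)$ and a sequence $c_n\in(c,\gamma^-)$ converging to $c$.

The model will follow the rates of $Z^-$, except in a sequence of traps. The $n$-th trap consists of large populations whose traits all lie in a small set $O_n$, and it is left at a rate close to $c_n$. The presence of all the traps forces the decay rate of a q.s.d.\ to be at most $c$. On the other hand, the traps are too hard to enter to sustain such a slow decay.

\subsection{A sequence of chains}

\begin{lemma}\label{chains}
There are chains $Z^n=(\beta^n_k,d^n_k)$ and finitely supported vectors $v^n\ge0$ with $\sum_k(v^n_k)^2=1$ such that:
\begin{itemize}
\item[(i)] the rates of $Z^n$ lie between those of $Z^-$ and $Z^+$, and they equal those of $Z^-$ outside a finite set $I_n\subset(n,\infty)$;
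\item[(ii)] there is a bounded increasing sequence $h^n$ with $h^n_0=0$, $h^n_1=1$ and $\LL^nh^n=-c_nh^n$;
\item[(iii)] $\En_{Z^n}(v^n)\to c$, and $v^n_k\to0$ for every fixed $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\gamma_{n+1}(Z^+)<c$, there is a unit vector $v$ supported in a finite interval $I_n\subset(n,\infty)$ with $\En_{Z^+}(v)<c$. For $s\in[0,1]$, let $Z^{n,s}$ have the rates $(1-s)Z^-+sZ^+$ on $I_n$ and those of $Z^-$ elsewhere. Only finitely many coefficients of $\En_{Z^{n,s}}$ vary with $s$, so $\gamma_1(Z^{n,s})$ is continuous in $s$. It equals $\gamma^-$ at $s=0$. At $s=1$ it is at most $\En_{Z^{n,1}}(v)=\En_{Z^+}(v)<c$. We choose $s$ so that it equals $c_n$, and call $Z^n$ the resulting chain.

This chain is absorbed. Also $S(Z^n)<\infty$, because $Z^n$ differs from $Z^-$ at finitely many sites. So (ii) follows from Lemma \ref{bd}.

Choose a finitely supported unit vector $v^n$ with $c_n\le\En_{Z^n}(v^n)\le c_n+1/n$. Taking absolute values does not increase $\En_{Z^n}$, so we may assume $v^n\ge0$. It remains to show that every coordinatewise limit point $v$ of $(v^n)$ is zero. In the rest of the proof $\beta,d,\pi,q$ refer to $Z^-$.

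The quadratic form $\En_{Z^n}(u)-c_n\sum u_k^2$ is nonnegative. Apply the Cauchy--Schwarz inequality for this form to $v^n$ and the $k$-th coordinate vector. For $n>k$ this gives
\[
\Big|(\beta_k+d_k-c_n)v^n_k-\sqrt{\beta_{k-1}d_k}\,v^n_{k-1}-\sqrt{\beta_kd_{k+1}}\,v^n_{k+1}\Big|^2\le\frac{\beta_k+d_k}n,
\]
with no term of index $k-1$ when $k=1$. The limiting recurrence gives $v_k=v_1\sqrt{\pi_k}\,q_k(c)$. Since $\En_{Z^n}(v^n)$ is a sum of squares, Fatou's lemma and \eqref{wr} yield
\[
c\ge v_1^2\sum_k\pi_k\beta_k\big(q_{k+1}(c)-q_k(c)\big)^2\ge v_1^2\,\frac{(\gamma^--c)^2}{\|h\|_\infty^2}\sum_k\frac1{\pi_k\beta_k} .
\]
The last series diverges because $Z^-$ is absorbed. Hence $v_1=0$ and $v=0$.
\end{proof}

\subsection{The model}

Put $C_n=\max_{k\in I_n}|\LL^nh_k-\LL^-h_k|$. Choose $\alpha_n>0$ so small that, with $a_n=\alpha_n\|g\|_\infty\|h^n\|_\infty$,
\begin{equation}\label{small}
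\|g\|_\infty\sum_n\alpha_n<1,\qquad\sum_n\frac{C_na_n}{c_n-c}\le\frac{\gamma^--c}2 .
\end{equation}

\begin{lemma}\label{sets}
There are pairwise disjoint open sets $O_n\subset\TT$ with $\sigma(\overline{O_n})\le\alpha_n$, and continuous functions $\phi_n:\TT\to[0,1]$ vanishing outside $O_n$, such that $F_n=\{\phi_n=1\}$ satisfies
\[
\forall\,y\in\TT:\qquad\int_{F_n}g_y\,d\sigma>0 .
\]
\end{lemma}

\begin{proof}
We argue by induction. Let $E$ be the union of the sets $\overline{O_j}$, $j<n$. By \eqref{small}, $\int_Eg_y\,d\sigma<1$. So for each $y$ there is $z\in\operatorname{supp}\sigma\setminus E$ with $g_y(z)>0$. By continuity of $g$ and compactness of $\TT$, there is a finite set $\Lambda\subset\operatorname{supp}\sigma\setminus E$ with $\max_{z\in\Lambda}g_y(z)>0$ for all $y$.

Since $\sigma$ has no atoms, for small $r>0$ the closed $r$-neighborhood of $\Lambda$ has measure at most $\alpha_n$ and does not meet $E$. Let $O_n$ be the open $r$-neighborhood of $\Lambda$, and take $\phi_n$ equal to $1$ on the $r/2$-neighborhood.
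\end{proof}

Choose $0<\eps_k<\min(1,\beta_k^-)$ such that
\[
e_k:=\eps_k\sqrt{d^-_{k+1}/\beta^-_k}\to0 .
\]
The functions $\chi_n(\eta)=\prod_{y:\,\eta_y>0}\phi_n(y)^{\eta_y}$ are continuous on $\An$, and at each $\eta$ at most one of them is nonzero. For $\eta\in\A_k$ we set
\[
B(\eta)=\beta_k^-+\sum_n\chi_n(\eta)(\beta^n_k-\beta^-_k),\qquad
D(\eta)=d_k^-+\sum_n\chi_n(\eta)(d^n_k-d^-_k),
\]
and
\[
m_y(\eta)=\frac{\eps_k}k,\qquad b_y(\eta)=\frac{B(\eta)-\eps_k}k,\qquad\lambda_y(\eta)=\frac{D(\eta)}k .
\]
Only the indices $n<k$ contribute on $\A_k$, so these rates are continuous. They are strictly positive, do not depend on $y$, and define a model in $\cl(Z^-,Z^+)$. Theorem \ref{main}(ii) follows from the next two propositions.

\subsection{Bounds on the decay rate}

\begin{proposition}\label{upper}
Any q.s.d.\ of this model has decay rate at most $c$.
\end{proposition}

\begin{proof}
Let $\nu$ be a q.s.d.\ with decay rate $\theta$. Fix $n$, and put $\M_k=\{k\delta_z:z\in F_n\}$ and $\rho_k=\nu(\M_k)$ for $k\ge1$.

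From any $\eta\in\An$, the following jumps, and no others, occur before time $1$ with positive probability: a mutant is born with a trait in $F_n$, all the initial individuals die, and $k-1$ clonal births take place. Hence $\rho_k=e^\theta\PP_\nu(Y_1\in\M_k)>0$.

On $\M_k$ we have $\chi_n=1$. So the total death rate is $d^n_k$ and the total clonal birth rate is $\beta^n_k-\eps_k$. Apply $\nu(Lf)=-\theta\nu(f)$ to $f=\one_{\M_k}$, and keep only the entrances into $\M_k$ from $\M_{k-1}$ and $\M_{k+1}$. This gives
\[
(\beta^n_k+d^n_k-\theta)\rho_k\ge(\beta^n_{k-1}-\eps_{k-1})\rho_{k-1}+d^n_{k+1}\rho_{k+1},
\]
the first term on the right being absent for $k=1$. Multiply by $(v^n_k)^2/\rho_k$ and sum over $k$. By the arithmetic--geometric mean inequality,
\begin{align*}
\sum_k(\beta^n_k+d^n_k-\theta)(v^n_k)^2
&\ge\sum_k\Big((\beta^n_k-\eps_k)\frac{\rho_k}{\rho_{k+1}}(v^n_{k+1})^2+d^n_{k+1}\frac{\rho_{k+1}}{\rho_k}(v^n_k)^2\Big)\\
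&\ge2\sum_k\sqrt{(\beta^n_k-\eps_k)d^n_{k+1}}\;v^n_kv^n_{k+1}.
\end{align*}
Since $\beta^n_k\ge\beta^-_k$ and $d^n_{k+1}\le d^-_{k+1}$, we have
\[
\sqrt{\beta^n_kd^n_{k+1}}-\sqrt{(\beta^n_k-\eps_k)d^n_{k+1}}\le e_k .
\]
Therefore
\[
\theta\le\En_{Z^n}(v^n)+2\sum_ke_kv^n_kv^n_{k+1}.
\]
The last sum is at most $\sum_{k\le K}e_kv^n_k+\sup_{k>K}e_k$ for any $K$. Letting $n\to\infty$ and then $K\to\infty$, Lemma \ref{chains}(iii) gives $\theta\le c$.
\end{proof}

\begin{proposition}\label{lower}
In this model $\theta(\eta)\ge c$ for all $\eta\in\An$, and no q.s.d.\ has decay rate at most $c$.
\end{proposition}

\begin{proof}
Let $U_n=\{\eta:\eta(O_n)>0\}$ and $H_n(\eta)=h^n_{\|\eta\|}\one_{U_n}(\eta)$. We claim that on $\An$,
\begin{equation}\label{two}
LH_n\le-c_nH_n+a_n,\qquad Lh\le-\gamma^-h+\sum_nC_nH_n .
\end{equation}

Let $\eta\in U_n\cap\A_k$. Then $\chi_j(\eta)=0$ for $j\ne n$, so $B(\eta)\le\beta^n_k$ and $D(\eta)\ge d^n_k$. Also $H_n\le h^n$ everywhere, with equality at $\eta$. Hence
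\[
LH_n(\eta)\le Lh^n(\eta)\le\LL^nh^n_k=-c_nH_n(\eta).
\]
If $\eta\in\A_k\setminus U_n$, the process can only enter $U_n$ by a mutation into $O_n$. This occurs at rate at most $\eps_k\|g\|_\infty\alpha_n$, so $LH_n(\eta)\le a_n$. This proves the first inequality. The second follows from $Lh=-\gamma^-h+\sum_n\chi_n(\LL^nh-\LL^-h)$ and $\chi_n\le\one_{U_n}\le H_n$.

Let $0<\theta\le c$ and $\Phi_tf=\int_0^te^{\theta s}P_sf\,ds$. We apply \eqref{weighted} with $\alpha=c$ to both inequalities in \eqref{two}. Since $h\ge1$ on $\An$, we obtain
\begin{equation}\label{Phi}
(c_n-c)\,\Phi_tH_n\le H_n+a_n\Phi_t1,\qquad(\gamma^--c)\,\Phi_t1\le h+\sum_nC_n\Phi_tH_n .
\end{equation}
Inserting the first bound in the second and using \eqref{small}, we find for finite $t$
\[
\frac{\gamma^--c}2\,\Phi_t1(\eta)\le h(\eta)+\sum_n\frac{C_n}{c_n-c}H_n(\eta).
\]
The right side is finite, because $\eta$ belongs to at most $\|\eta\|$ of the sets $U_n$. Taking $\theta=c$ and $t\to\infty$ shows that $\theta(\eta)\ge c$.

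Suppose now that $\nu$ is a q.s.d.\ with decay rate $\theta\le c$. Then $\nu(\Phi_tf)=t\,\nu(f)$. The functions $h$ and $H_n$ are bounded, so we can integrate \eqref{Phi} against $\nu$, divide by $t$ and let $t\to\infty$. This gives
\[
\nu(H_n)\le\frac{a_n}{c_n-c},\qquad\gamma^--c\le\sum_nC_n\nu(H_n),
\]
which contradicts \eqref{small}.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Parts (i) and (ii) are proved, and it remains to deduce the first assertion. Assume $\gamma^+:=\gamma_1(Z^+)>0$. For a model in the class, $f=q^+(\gamma^+)$ satisfies $f\ge1$ on $\An$ and $Lf\le-\gamma^+f$, by Lemma \ref{bd}(i) and \eqref{comp}. By \eqref{duh}, $\theta(\eta)\ge\gamma^+$ for all $\eta$. If moreover \eqref{H} holds, a q.s.d.\ exists by (i).

Conversely, assume that every model in the class has a q.s.d. Then \eqref{H} holds by (ii). Take a model with $B=\beta^+_k$ and $D=d^+_k$ on $\A_k$, and a q.s.d.\ $\nu$ with decay rate $\theta$. Every level is accessible, so $\rho_k=\nu(\A_k)>0$. These numbers solve \eqref{adj} with $Z^+$ in place of $Z^-$. Hence $q^+_k(\theta)>0$ for all $k\ge1$, and $\gamma_1(Z^+)\ge\theta>0$ by Lemma \ref{bd}(i). \qed

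\section{One-sided bounds and explicit rates}\label{sec:rates}

We will use the following estimate. Let $Z$ be an absorbed chain with $d_{k+1}\ge2\beta_k$ for all $k$ and $\sum1/d_k<\infty$. Then $\sum_{j\ge k}\pi_j\le2\pi_k$, so by Lemma \ref{bd}(iii),
\begin{equation}\label{fast}
S(Z)\le2\sum_k\frac1{d_k}<\infty,\qquad\gamma_1(Z)\ge\Big(2\sum_k\frac1{d_k}\Big)^{-1}.
\end{equation}

\subsection{Proof of Corollary \ref{oneside}}

(i) Assume $\gamma_\infty(Z^+)=\infty$ and consider a model with the given bounds. Take $\gamma>\theta^*$ and $V$ from Lemma \ref{bd}(iv). By \eqref{comp}, $LV\le-\gamma V$ for large sizes. Lemma \ref{expabs} gives $0<\theta(\eta)<\gamma$, and Theorem \ref{single}(i) provides a q.s.d.

If $\gamma_\infty(Z^+)<\infty$, let $\beta^-=\beta^+$ and choose $d^-\ge d^+$ so large that \eqref{fast} applies to $Z^-$ and gives $\gamma_1(Z^-)>\gamma_\infty(Z^+)$. Then \eqref{H} fails, and Theorem \ref{main}(ii) provides a model without q.s.d.

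\medskip
(ii) Assume $\sum1/D_k=\infty$. The chain $Z=(\min_{\A_k}B,\,D_k)$ has $S(Z)\ge\sum1/D_k=\infty$. By Lemma \ref{remote} and Theorem \ref{single}(ii), $\Theta=(0,\theta^*]$.

If $\sum1/D_k<\infty$, let $a=(4\sum1/D_k)^{-1}$, so that $D_k\ge4a$. Take $Z^+=(a,2a)$ and $Z^-=(a,D_k)$. The chain $Z^+$ is absorbed, and vectors which are constant on a long interval show that $\gamma_\infty(Z^+)\le(\sqrt2-1)^2a$. By \eqref{fast}, $S(Z^-)<\infty$ and $\gamma_1(Z^-)\ge2a$. So \eqref{H} fails and Theorem \ref{main}(ii) applies. \qed

\subsection{Proof of Theorem \ref{explicit}}

For $r>0$ let $V(\eta)=e^{r\sqrt{\|\eta\|}}$ on $\An$. The sequence $x_k=r(\sqrt k-\sqrt{k-1})$ is decreasing and equivalent to $r/(2\sqrt k)$. On $\A_k$, $k\ge2$,
\begin{align*}
LV/V&\le B\,(e^{x_k}-1)-D\,(1-e^{-x_k})\\
&=B\,(e^{x_k}+e^{-x_k}-2)-(D-B)(1-e^{-x_k}).
\end{align*}
Since $B\le B^*k$, we get
\begin{equation}\label{sq}
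\limsup_{\|\eta\|\to\infty}\frac{LV(\eta)}{V(\eta)}\le\frac{B^*r^2}4-\frac{r\Gamma}2 .
\end{equation}
If $\Gamma>0$, the right side is negative for small $r$. Lemma \ref{expabs} then gives $\theta(\eta)>0$ for all $\eta$.

\medskip
(i) Take $r=1$ and $\gamma>\theta^*$. As $\Gamma=\infty$, \eqref{sq} gives $LV\le-\gamma V+C$ for some $C$. The function $V$ is continuous and tends to infinity, so Theorem \ref{single}(i) gives a q.s.d.\ with $\nu(V)<\infty$.

\medskip
(ii) We have just seen that $\theta^*>0$. Since $\sum1/\max_{\A_k}D=\infty$, Lemma \ref{remote} and Theorem \ref{single}(ii) give $\Theta=(0,\theta^*]$, as in the proof of Corollary \ref{oneside}(ii).

\medskip
(iii) Take
\[
Z^+=\big(k,\;k+a\sqrt k\big),\qquad Z^-=\big(k,\;Mk\log^p(1+k)\big),
\]
with $M\ge2$ so large that $d^-\ge d^+$. The chain $Z^+$ is absorbed because $d^+\ge\beta^+$. For $N\ge1$ let $f_k=(1-|k-2N|/N)^+$ and $v_k=f_k/\sqrt k$. This vector is supported in $(N,3N)$, and $\sum v_k^2\ge(3N)^{-1}\sum f_k^2\ge2/9$. Moreover
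\begin{align*}
\En_{Z^+}(v)&=\sum_{k=N}^{3N-1}\Big(f_k-\big(1+a/\sqrt{k+1}\big)^{1/2}f_{k+1}\Big)^2\\
&\le2N\Big(\frac1N+\frac a{2\sqrt N}\Big)^2\le2\Big(1+\frac a2\Big)^2 .
\end{align*}
Hence $\gamma_\infty(Z^+)\le9(1+a/2)^2$. On the other hand, since $p>1$, \eqref{fast} shows that $S(Z^-)<\infty$ and that $\gamma_1(Z^-)\to\infty$ as $M\to\infty$. So \eqref{H} fails for large $M$.

In the model given by Theorem \ref{main}(ii), all the individuals of a population have the same rates. Thus $b_y+m_y=B/k=1$ and $\lambda_y=D/k$ on $\A_k$, and the stated bounds hold. \qed

\end{document}
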